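# An Extinction Criterion in the $H^{-1}$-Norm and Applications to the Stochastic Sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the transition matrix of a symmetric random walk, and let $H$ be the dual of its energy space. From an Itô formula for the $H$-norm we derive an extinction criterion for particles that jump according to $P$ in an adapted order. We apply it to the stochastic sandpile on $\mathbb Z^d$. In every dimension, each stationary ergodic configuration of density below $\frac12+\frac1{16d}$ fixates. Using an integrability bound for the semigroup, we also prove that the critical density for Poisson data is $\frac12+\frac1{4d}+O(d^{-2})$.

AMS subject classification: 60K35, 82C22, 60G42.

Keywords: extinction, stochastic sandpile, Manna model, critical density.

## 1 Introduction

Sandpiles were proposed in [2] as a mechanism for self-organized criticality. The standard model with random toppling is due to Manna [11]. We study its abelian version [7], the *stochastic sandpile*. A configuration is a map $\eta:\mathbb Z^d\to\{0,1,2,\dots\}$. Each site with at least two particles topples at rate one, sending two particles to independent, uniformly chosen neighbours. If $P$ is the simple random walk kernel and $L=I-P$, then formally
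$$d\eta_t+L\Psi(\eta_t)\,dt=dM_t,\qquad \Psi(s)=2\cdot 1_{\{s\ge2\}},\tag{1.1}$$
with a martingale $M$. The model is thus a particle counterpart of the singular diffusions with Heaviside nonlinearity treated by Röckner and Wang [13].

The system *fixates* if every site topples only finitely often. The basic problem is to locate the critical density
$$\zeta_c(d):=\sup\{\zeta:\ \text{i.i.d. Poisson}(\zeta)\text{ data fixate a.s.}\}.$$

Rolla and Sidoravicius [14] proved $\zeta_c(1)\ge\frac14$, and Podder and Rolla [12] improved this to $\zeta_c(1)\ge\frac12$. Sidoravicius and Teixeira [16] proved $\zeta_c(d)>0$ for all $d$. The bound $\zeta_c<1$ was obtained in [9] for $d=1$ and in [5] for all $d$; the latter paper also gives a simpler proof of positivity. On the complete graph, the stationary density of the driven model tends to $\frac12$ by [4]. For activated random walks the high-dimensional limit is known [10], but that model has a sleep instruction which supplies fresh randomness at each site, and the sandpile has none.

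To our knowledge, the following questions have remained open.

1. Is $\zeta_c(d)\ge\frac12$ for $d\ge2$?
2. Is $\zeta_c(d)>\frac12$, even for $d=1$?
3. Does $\zeta_c(d)$ tend to $\frac12$ as $d\to\infty$, and at what rate?

We answer all three. For every $d\ge1$, we prove fixation for every stationary ergodic initial law of density below
$$\gamma_d:=\frac12+\frac{2d-1}{8d(3d-1)}\ \ge\ \frac12+\frac1{16d}.\tag{1.2}$$
We also prove that
$$\zeta_c(d)=\frac12+\frac1{4d}+O(d^{-2}).\tag{1.3}$$
The bound (1.2) is not sharp, and (1.3) is proved only for Poisson data.

The starting point is the method of [13]. There one applies Itô's formula to the norm dual to the energy of $L$, obtains a drift that stays negative until extinction, and controls that norm by an integrability condition on the semigroup. For (1.1), the Itô correction at most cancels the interaction of the jumping particle with itself. What remains of the drift is the density minus the number of *other* particles at the departure site. In a toppling, the first particle leaves another behind, so this number averages at least $\frac12$. This already gives the threshold $\frac12$ in every dimension.

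We use several other known ideas.

- Half-topplings come from [14], and forced moves into a denser configuration come from [15].
- The first-moment identity behind Theorem 2.2 is a version of Dhar's formula [6].
- The parity of the number of visits is central in [12].
- Bounding the final density from below in the active phase is the strategy of [17].
- Results like Lemma 3.6 appear for related models in [1, 8].
- Green energies were used for deterministic chip-firing in [3].

Section 2 contains two general results: an extinction criterion, and a bound on the influence of one added particle. Section 3 applies them to the sandpile. Subsection 3.1 treats boxes and tori, Subsection 3.2 proves fixation below $\gamma_d$, and Subsection 3.3 proves (1.3).

## 2 A general result

Let $V$ be a finite set, and let $P$ be a symmetric nonnegative matrix on $V$ with row sums at most one. Put $L=I-P$. We assume that either $L$ is invertible (the *open* case), or $P$ is stochastic and irreducible (the *closed* case). Let $G$ be the inverse of $L$ on its range $H$. Functions are row vectors, and
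$$\langle f,g\rangle_H:=\langle f,gG\rangle,\qquad f,g\in H.$$
Let $Y_x$ have law $P(x,\cdot)$, with the missing mass sent to a cemetery $\partial$, and set $\delta_\partial=0$. Write $|\eta|=\sum_x\eta(x)$.

A *jump process* is an adapted sequence of configurations $(\eta_k)$, with $\eta_0$ deterministic, together with a stopping time $\tau\le\infty$, called its extinction time. We require that on $\{k<\tau\}$
$$\eta_{k+1}=\eta_k-\delta_{x_k}+\delta_{y_k}.$$
Here $x_k$ is $\mathcal F_k$-measurable, $\eta_k(x_k)\ge1$, and given $\mathcal F_k$ the destination $y_k$ has the law of $Y_{x_k}$. We use two conditions.

**(H1)** $\mathbb E\|\delta_{Y_x}-\delta_x\|_H^2\le2$ for all $x\in V$.

**(H2)** There are constants $\gamma>0$ and $K\ge0$ such that, for all $n$,
$$\mathbb E\sum_{k<\tau\wedge n}\big(\eta_k(x_k)-1\big)\ge\gamma\,\mathbb E(\tau\wedge n)-K.$$

**Remark 2.1.** Put $p=\frac1{2d}$ and $\hat p(\theta)=\frac1d\sum_j\cos\theta_j$, and let $\int$ denote the average over $[-\pi,\pi]^d$. Condition (H1) holds for simple random walk killed outside a box $V\subset\mathbb Z^d$. Indeed, for $\varphi$ supported in $V$ and $x\sim y$, Plancherel's identity and Cauchy–Schwarz give
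$$(\varphi(x)-\varphi(y))^2\le\langle\varphi,\varphi L\rangle\int\frac{2(1-\cos\theta_1)}{1-\hat p}=2\langle\varphi,\varphi L\rangle .$$
The last equality follows by symmetry in the coordinates. By duality, $\|\delta_y-\delta_x\|_H^2\le2$, also when $y\notin V$. The same computation with Fourier sums gives (H1) on a torus of side $n\ge3$.

**Remark 2.2.** Let $p_n$ be the $n$-step kernel on $\mathbb Z^d$. For a box $V$ and $d\ge9$,
$$\frac{\operatorname{tr}(G^2P^{24})}{|V|}\le\sum_{n\ge0}(n+1)p_{24+n}(0)=\int\frac{\hat p^{24}}{(1-\hat p)^2}\le Cp^{12},\tag{2.1}$$
where $C$ is an absolute constant. To get the last bound, apply Cauchy–Schwarz and the following two facts.

- The steps of a closed walk can be paired into opposite steps, so $\int\hat p^{48}=p_{48}(0)\le47!!\,p^{24}$.
- The function $1-\hat p$ is an average of its nine-dimensional versions. By convexity, $\int(1-\hat p)^{-4}$ is at most its value for $d=9$, which is finite.

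**Theorem 2.1.** *Assume (H1) and (H2). Let $\beta<\gamma$, where in the closed case $\beta=|\eta_0|/|V|$. Then*
$$\mathbb E\tau\le\frac{\|\eta_0-\beta\|_H^2+2K}{2(\gamma-\beta)}.$$

The second result concerns the open case. Suppose that for every $\eta$ we are given a jump process started at $\eta$, with $\eta_\tau\in\{0,1\}^V$. We shall see that $\mathbb E\tau<\infty$. Let $s_\eta(z)=\mathbb E\eta_\tau(z)$, and let $a_\eta(z)$ be the expected number of jumps that land at $z$. Define the response matrices
$$m_\eta(x,z)=s_{\eta+\delta_x}(z)-s_\eta(z),\qquad v_\eta(x,z)=a_{\eta+\delta_x}(z)-a_\eta(z).$$
Inequalities between matrices are entrywise.

**Theorem 2.2.** *Let $k\ge1$.*

1. *If $I-m_\eta\le2I+v_\eta$, then $v_\eta\le\sum_{j=1}^k2^jP^j+2^kv_\eta P^k$.*
2. *Let $\eta$ be i.i.d. Poisson$(\zeta)$ with $\zeta\ge\frac14$. For every $W\subset V$ and every injection $\iota:W\to V$,*
$$\sum_{x\in W}\mathbb E(v_\eta P^k)(x,\iota x)\le2\big(|V|\operatorname{tr}(G^2P^{2k+2})\big)^{1/2}.$$

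*Proof of Theorem 2.1.* Put $X_k=\eta_k-\beta\in H$. On $\{k<\tau\}$, the conditional mean of $X_{k+1}-X_k$ is $-\delta_{x_k}L$. Since $\langle X_k,\delta_xL\rangle_H=X_k(x)$, condition (H1) gives the Itô inequality
$$\mathbb E\big[\|X_{k+1}\|_H^2-\|X_k\|_H^2\,\big|\,\mathcal F_k\big]\le-2X_k(x_k)+2=-2\big(\eta_k(x_k)-1-\beta\big).$$
Summing up to $\tau\wedge n$ and using (H2), we get
$$0\le\|X_0\|_H^2-2(\gamma-\beta)\,\mathbb E(\tau\wedge n)+2K.$$
Let $n\to\infty$. ∎

*Proof of Theorem 2.2.* Let $w_n(x)$ be the expected number of jumps from $x$ before time $\tau\wedge n$. Then $\mathbb E\eta_{\tau\wedge n}=\eta-w_nL$, so $w_n\le\eta G$ and $\mathbb E\tau<\infty$. Letting $n\to\infty$ gives $a_\eta=(\eta-s_\eta)GP$. Hence
$$v_\eta=(I-m_\eta)GP=(I-m_\eta)P+v_\eta P.\tag{2.2}$$

(1) By (2.2), $v_\eta\le2P+2v_\eta P$. Iterate this inequality.

(2) Let $m=\mathbb Em_\eta$. For Poisson variables,
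$$m(x,z)=\zeta^{-1}\mathbb E\big[(\eta(x)-\zeta)s_\eta(z)\big].$$
The variables $\zeta^{-1/2}(\eta(x)-\zeta)$ are orthonormal and centred, and $0\le s_\eta\le1$. Bessel's inequality therefore gives $\sum_xm(x,z)^2\le\frac1{4\zeta}\le1$. So $I-m$ has Hilbert–Schmidt norm at most $2|V|^{1/2}$. Now apply Cauchy–Schwarz to $\mathbb E\,v_\eta P^k=(I-m)GP^{k+1}$. ∎

## 3 Applications to the stochastic sandpile

We use the representation of [14]. Each site carries a stack of independent instructions, each pointing to a uniform neighbour. The stacks are independent of the initial configuration.

A *state* is a pair $\sigma=(\eta,h)$, where $h(x)\in\{0,1\}$. A *move* at $x$ sends one particle along the next instruction at $x$ and flips $h(x)$. The move is *acceptable* if $\eta(x)\ge1$. It is *legal* if $x$ is *unstable*, which means $\eta(x)+h(x)\ge2$.

We identify $\eta$ with $(\eta,0)$. A toppling then consists of two consecutive legal moves at the same site. When we work in a box $V$, particles that leave $V$ are removed.

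**Lemma 3.1** (cf. [14]). *Fix the instructions. An acceptable sequence of moves that stabilizes $V$ makes at least as many moves at every site as any legal sequence in $V$.*

*Proof.* Otherwise, consider the first legal move that would exceed the count of the stabilizing sequence, say at $x$. Just before it, $x$ has made the same number of moves as in the stabilizing sequence and has received no more particles. Hence $x$ is stable, a contradiction. ∎

All legal stabilizations of $V$ therefore make the same number $u_V(x)$ of moves at $x$. This number increases with $V$ and with $\eta$. Put $u=\sup_Vu_V$, the supremum being over boxes. As usual [14], fixation means that $u(x)<\infty$ for all $x$.

Almost surely every stack points to each neighbour infinitely often. Hence either $u<\infty$ everywhere or $u\equiv\infty$. For i.i.d. data, each alternative has probability zero or one by ergodicity.

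After any adapted sequence of moves, the unused instructions are independent of the past and have their original law. In particular, an adapted stabilization is a jump process, with $\tau=\sum_xu_V(x)$.

### 3.1 Extinction on boxes and tori

**Proposition 3.2.** *Let $V$ be a box or a torus of side at least $3$. Every state $(\eta,h)$ admits a legal order of moves for which (H2) holds with $\gamma=\gamma_d$ and $K=4(|\eta|+|V|)$.*

*Proof.* Initially declare all particles hidden, and reveal them one at a time. Hidden particles do not move. A move that is legal for the visible particles is legal for the full state. In this proof, all descriptions of sites refer to visible particles.

At each stage, apply the first available rule:

- (a) move at a site holding two particles;
- (b) move at the site of the preceding move, if it is unstable;
- (c) move at the first unstable site in a fixed ordering;
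- (d) reveal a particle.

The procedure ends only when the full state is stable. At any time, at most one site holds two particles and none holds more. There are three types of move, according to the change of $(\eta(x),h(x))$:
$$\text{I}:(2,0)\to(1,1),\qquad\text{II}:(2,1)\to(1,0),\qquad\text{III}:(1,1)\to(0,0).$$
Let $N_1,N_2,N_3$ count these types among the first $\tau\wedge n$ moves. Then
$$\sum_{k<\tau\wedge n}(\eta_k(x_k)-1)\ge N_1+N_2,\qquad N_2+N_3\le N_1+|V|.\tag{3.1}$$
The second inequality follows by tracking $\sum_xh(x)$.

Call a move a *hit* if it lands on an occupied site, and let $N^*$ count the hits of type I. After such a hit from $x$, the next move starts at the landing site. It returns to $x$ with probability $p$, and is then followed by a move of type II. Hence
$$\mathbb EN_2\ge p\,\mathbb EN^*-2,\tag{3.2}$$
where the $2$ accounts for the truncation at $n$.

We next bound $N^*$ from below. Each move of type I or II directly follows a hit or the revealing of a particle. There are at most $N_2$ hits of type II, so
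$$N_1\le|\eta|+N^*+\#\{\text{hits of type III}\}.\tag{3.3}$$

A type I move that is not a hit is followed at once by a type III move at the same site. Call such a type III move *prompt*. There are at least $N_1-N^*-1$ prompt moves. By (3.1), there are at most $N^*-N_2+|V|+1$ other moves of type III.

Suppose a type I move has conditional probability $r$ of being a hit. If it is not a hit, it occupies at most one more neighbour. The probability that it is followed by a prompt hit is therefore at most
$$(1-r)(r+p)\le r+p(1-r).$$
So the expected number of prompt hits is at most $\mathbb EN^*+p\,\mathbb E(N_1-N^*)$.

Put $M=|\eta|+|V|$. Inserting these bounds and (3.2) into (3.3) gives
$$(1-p)\,\mathbb EN_1\le(3-2p)\,\mathbb EN^*+M+3 .$$
We have $1+\frac{p(1-p)}{3-2p}=2\gamma_d$ and $\frac p{3-2p}\le\frac14$. Using (3.2) again, and then $2N_1\ge\tau\wedge n-|V|$, we obtain
$$\mathbb E(N_1+N_2)\ge2\gamma_d\,\mathbb EN_1-\frac{M+11}4\ge\gamma_d\,\mathbb E(\tau\wedge n)-4M.\qquad∎$$

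Theorem 2.1 and Remark 2.1 now give the following.

**Corollary 3.3.** *Let $\beta<\gamma_d$. Let $V$ be a box, or a torus of side $n\ge3$ with $\beta=|\eta|/|V|$. For every initial state $(\eta,h)$,*
$$\mathbb E\sum_{x\in V}u_V(x)\le\frac{\|\eta-\beta\|_H^2+8(|\eta|+|V|)}{2(\gamma_d-\beta)}.\tag{3.4}$$

**Example 3.1.** Place $\beta n^d$ particles independently and uniformly on the torus. Then
$$\mathbb E\|\eta-\beta\|_H^2=\beta\sum_{\theta\ne0}(1-\hat p(\theta))^{-1},$$
where the sum runs over the dual torus. For $\beta$ bounded away from $\gamma_d$, the expected number of topplings before extinction is thus $O(n^2)$ for $d=1$, $O(n^2\log n)$ for $d=2$, and $O(n^d)$ for $d\ge3$.

### 3.2 Fixation in all dimensions

**Theorem 3.4.** *Let $d\ge1$, and let $\eta$ be stationary and ergodic with $\zeta=\mathbb E\eta(0)<\gamma_d$. Then the sandpile fixates almost surely. In particular, $\zeta_c(d)\ge\gamma_d>\frac12$.*

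*Proof.* Choose a rational $\beta\in(\zeta,\gamma_d)$ and a periodic $\chi:\mathbb Z^d\to\{0,1\}$ of mean $\beta$. Shift $\chi$ independently and uniformly over its period, so that it is stationary.

*Step 1.* We first force the configuration below $\chi$. In successive rounds, let every site holding more than $\chi(x)$ particles make one move. Let $\eta^j$ be the configuration after $j$ rounds, and let $w(x)$ be the total number of moves at $x$.

As for $u$, almost surely either $w$ is finite everywhere or the invariant event $E=\{w\equiv\infty\}$ occurs. By stationarity, the expected inflow and outflow at $0$ on $E$ agree in each round. Together with the ergodic theorem, this gives
$$\mathbb E[\eta^j(0);E]=\zeta\,\mathbb P(E),\qquad\mathbb E[\chi(0);E]=\beta\,\mathbb P(E).$$
Once a site has moved, it never again holds fewer than $\chi(x)$ particles. Fatou's lemma yields $\beta\,\mathbb P(E)\le\zeta\,\mathbb P(E)$. Hence $\mathbb P(E)=0$, and the limiting configuration is at most $\chi$.

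*Step 2.* In a box $V$, first make moves at sites holding more than $\chi(x)$ particles, until there are none. The proof of Lemma 3.1 shows that this takes at most $w(x)$ moves at $x$. Then stabilize legally, and let $u'_V$ count these further moves. By Lemma 3.1,
$$u_V\le w+u_V'.$$

Write $\chi-\beta=\psi L$ on $\mathbb Z^d$, with $\psi$ periodic. Summation by parts gives
$$\langle\chi-\beta,\varphi\rangle^2\le C|V|\langle\varphi,\varphi L\rangle$$
for $\varphi$ supported in $V$. Thus $\|\chi-\beta\|_H^2\le C|V|$. Estimate (3.4) holds for arbitrary $h$, so monotonicity gives
$$\mathbb E\sum_xu'_V(x)\le C'|V|,$$
with $C'$ independent of $V$.

*Step 3.* Fix a box $B\ni0$. If $x+B\subset V$, then $u_{x+B}(x)\le u_V(x)$. Averaging over such $x$ and letting $V$ increase through cubes, we get
$$\mathbb P(u_B(0)>2R)\le\mathbb P(w(0)>R)+C'/R .$$
Let $B\uparrow\mathbb Z^d$, and then $R\to\infty$. ∎

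### 3.3 The critical density in high dimensions

**Theorem 3.5.** *There is an absolute constant $C$ such that, for all $d\ge1$,*
$$\Big|\zeta_c(d)-\frac12-\frac1{4d}\Big|\le\frac C{d^2}.$$

We need three lemmas. The first says that a fixating system loses no mass. Let $S_V$ be the configuration obtained by stabilizing $\eta$ in $V$, and put $\rho_V=\mathbb E|S_V|/|V|$. Limits in $V$ are taken along increasing cubes.

**Lemma 3.6.** *If $\eta$ is stationary, has mean $\zeta<\infty$ and fixates a.s., then $\rho_V\to\zeta$. In particular, $\zeta_c\le1$.*

*Proof.* Clearly $\rho_V\le\zeta$. The limit $S=\lim S_V$ exists pointwise. The inequalities $u_{x+B}\le u_V\le u$, for $x+B\subset V$, show that $\rho_V\to\mathbb ES(0)$. It remains to prove $\mathbb ES(0)\ge\zeta$.

Let $N_{xy}(j)$ count the instructions pointing to $y$ among the first $j$ at $x$. Put
$$J(y,x)=N_{yx}(u(y))-N_{xy}(u(x)),\qquad\phi(x)=(1-u(x)/R)^+,$$
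where $R$ is a positive integer. Then $S(0)-\eta(0)=\sum_{y\sim0}J(y,0)$. If $u(0)<R$, the origin receives at most $R$ particles, so $|\phi(0)J(y,0)|\le R$. Stationarity and the antisymmetry of $J$ give
$$\mathbb E\big[\phi(0)(S(0)-\eta(0))\big]=\frac12\sum_{y\sim0}\mathbb EZ_y,\qquad Z_y:=(\phi(0)-\phi(y))J(y,0).\tag{3.5}$$
As $R\to\infty$, we have $Z_y\to0$ almost surely.

Put
$$D=\max_{j\le R}|N_{y0}(j)-pj|+\max_{j\le R}|N_{0y}(j)-pj|.$$
Suppose $t:=u(y)\wedge R-u(0)\wedge R>0$. Then $J(y,0)\ge pt-D$, so
$$Z_y\ge\frac tR(pt-D)\ge-\frac{D^2}{4pR}.$$
The case $t<0$ is symmetric, and $Z_y=0$ if $t=0$. By Doob's $L^4$ inequality, $D^2/R$ is bounded in $L^2$. Hence $Z_y^-$ is uniformly integrable, and $\liminf\mathbb EZ_y\ge0$. Let $R\to\infty$ in (3.5). ∎

From now on $d\ge9$, and all constants are absolute. Fix a box $V$ and a site $o\in V$. Let $T=\{z:|z-o|_1=2\}$, which has $2d^2$ elements. For $z\notin V$ we set $\sigma+\delta_z=\sigma$.

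We consider only states with $h\le\eta$. This class is preserved by legal moves and by adding particles. Its stable members are the configurations $S\in\{0,1\}^V$ with $h=0$. Let $S_\sigma$ be the stabilization of $\sigma$.

We extend any function $g$ of stable configurations by $g(\sigma)=\mathbb Eg(S_\sigma)$. Lemma 3.1 gives
$$g(\sigma+\delta_x)=\mathbb Eg(S_\sigma+\delta_x).\tag{3.6}$$
It also gives the mean value property
$$g(\sigma)=p\sum_{z\sim y}g(\sigma^y+\delta_z)\qquad\text{for every unstable }y.\tag{3.7}$$
Here $\sigma^y$ is obtained from $\sigma$ by deleting one particle at $y$ and flipping $h(y)$.

For stable $S$, extended by zero outside $V$, define
$$\bar S=p\sum_{y\sim o}S(y),\qquad F=1-2S(o),\qquad g_1=F\bar S,\qquad g_2=F+2p\bar S,$$
$$\varepsilon=p^2+\sum_{\substack{x,z\in V\\|x-o|_1\le2,\ |z-o|_1\le2}}(v_SP^{11})(x,z).$$
Here $v_S(x,z)\ge0$ is the expected number of arrivals at $z$ during the stabilization of $S+\delta_x$. We extend $g_1$, $g_2$ and $\varepsilon$ to all states as above.

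**Lemma 3.7.** *For all $\sigma$, all $z\in T$ and $i=1,2$,*
$$|g_i(\sigma+\delta_z)-g_i(\sigma)|\le C\varepsilon(\sigma),\tag{3.8}$$
$$|g_1(\sigma+\delta_o)+g_1(\sigma)|\le C(p+\varepsilon(\sigma)),\tag{3.9}$$
$$|g_2(\sigma+\delta_o)+g_2(\sigma)-4p\,g_1(\sigma)|\le C\varepsilon(\sigma).\tag{3.10}$$
*If $\eta$ is i.i.d. Poisson$(\zeta)$ with $\zeta\ge\frac14$, then the average of $\mathbb E\varepsilon(\eta)$ over $o\in V$ is at most $Cp^2$.*

*Proof.* For the last assertion, note that $v_\eta$ is the mean of $v_{S_\eta}$ over the instructions. There are $O(d^4)$ pairs of offsets $(x-o,z-o)$ in the definition of $\varepsilon$. By Theorem 2.2(2) and (2.1), each pair contributes at most $Cp^6$ to the average.

By (3.6), it suffices to prove (3.8)–(3.10) for a stable $S$. After adding a particle at $x$, a site $z\ne x$ changes only if it receives an arrival. Hence $|m_S(x,z)|\le v_S(x,z)$ for $z\ne x$, while $|m_S(x,x)|\le1$. So Theorem 2.2(1) applies.

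For $j\ge1$ we have $p_j\le p$. If $|x|_1\ge2$, then $p_j(x)\le j^2p^2$, because two steps must have prescribed directions. Thus, for $x$ and $z$ within distance two of $o$,
$$v_S(x,z)\le C(p+\varepsilon),\qquad\text{and}\qquad v_S(x,z)\le C\varepsilon\ \text{ if }|x-z|_1\ge2.\tag{3.11}$$

Add a particle at $z\in T$. In mean absolute value, $F$ changes by at most $2v_S(z,o)$, and $\bar S$ by at most $p\sum_{y\sim o}v_S(z,y)$. At most two neighbours of $o$ are adjacent to $z$. So (3.11) gives (3.8).

Now add a particle at $o$, and let $A(x)$ be the number of arrivals at $x$. The sign $F$ is reversed unless $A(o)$ is odd. The mean absolute change of $\bar S$ is at most $C(p+\varepsilon)$. This gives (3.9). For (3.10), we claim that
$$\mathbb P(A(o)\text{ is odd})=S(o)\big(4p\bar S+O(\varepsilon)\big).\tag{3.12}$$

If $S(o)=0$, nothing moves. Otherwise, topple $o$, and then topple once each neighbour that has become unstable. Let $A'$ count the arrivals at $o$ so far, and put $A''=A(o)-A'$.

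The two particles from $o$ have distinct destinations with probability $1-p$. So the expected number of toppled neighbours is $2\bar S+O(p)$. It follows that $\mathbb EA'=4p\bar S+O(p^2)$. Also $\mathbb P(A'\ge2)\le6p^2$, and therefore
$$\mathbb P(A'\text{ is odd})=4p\bar S+O(p^2).$$

All neighbours of $o$ are now stable. From a stable start, a site makes at most twice as many moves as it receives arrivals. Later arrivals at neighbours of $o$ have two sources:

- later moves at $o$, of which there are at most $A(o)$;
- moves at sites $z\in T$, of which there are at most $2A(z)$ at $z$, each landing next to $o$ with probability at most $2p$.

Each move at a neighbour reaches $o$ with probability $p$. Hence
$$\mathbb EA''\le2p\Big(v_S(o,o)+4p\sum_{z\in T\cap V}v_S(o,z)\Big)\le C\varepsilon$$
by (3.11). This proves (3.12). Consequently,
$$g_2(S+\delta_o)+g_2(S)=-8pS(o)\bar S+4p\bar S+O(\varepsilon)=4p\,g_1(S)+O(\varepsilon).\qquad∎$$

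Call a state *even* if $\eta(o)+h(o)$ is even, and *odd* otherwise. During stabilization, this parity changes exactly when a particle arrives at $o$. The next lemma is a maximum principle.

**Lemma 3.8.** *Let $\Theta$ be a function of states with the following properties.*

- *It satisfies (3.7) at even states.*
- *It is nonnegative at stable even states.*
- *For all even $\omega$ and all $z\in T$,*
$$\Theta(\omega+\delta_o)+\Theta(\omega+\delta_z)\ge0.\tag{3.13}$$

*Then $\Theta\ge0$ at all even states.*

*Proof.* Let $\sigma$ be even, make a legal move at $y$, and call the result $\sigma_1$. The state $\sigma^y$ is even. If $y\not\sim o$, all terms in (3.7) involve even states. If $y\sim o$, use (3.13) to discard the term $z=o$ together with one other term. In both cases,
$$\Theta^-(\sigma)\le\mathbb E\big[\Theta^-(\sigma_1);\ \sigma_1\text{ even}\big].$$
Only finitely many states are reachable from $\sigma$, and stabilization ends almost surely. Iterating gives $\Theta^-(\sigma)=0$. ∎

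*Proof of Theorem 3.5.* We know that $\zeta_c\in[\frac12,1]$, so we may assume $d\ge9$.

For even $\sigma$, let $\Pi(\sigma)$ be the probability that no particle arrives at $o$ during stabilization. For odd $\sigma$, put $\Pi(\sigma)=0$. Then $\Pi$ satisfies (3.7) at even states and equals $1$ at stable even states. Set $\Pi_+=0$ and $\Pi_-=\Pi$.

We verify (3.13) by means of the identity
$$g(\omega+\delta_o)+g(\omega+\delta_z)=\big[g(\omega+\delta_o)-g(\omega+\delta_o+\delta_z)\big]+\big[g(\omega+\delta_z+\delta_o)+g(\omega+\delta_z)\big].\tag{3.14}$$

*Step 1.* At stable even states, $0\le g_1\le1$. By (3.8), (3.9) and (3.14), Lemma 3.8 applies to
$$\Theta=\pm g_1+C_1(p+\varepsilon)+\Pi_\pm$$
when $C_1$ is large enough. Hence, at even states,
$$\pm g_1\ge-C_1(p+\varepsilon)-\Pi_\pm.$$
Insert this into (3.10), and use $p^2\le\varepsilon$ and $4p\le2$. For even $\sigma$ and $C_2$ large enough, we get
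$$\pm\big(g_2(\sigma+\delta_o)+g_2(\sigma)\big)\ge-C_2\varepsilon(\sigma)-2\Pi_\pm(\sigma).\tag{3.15}$$

*Step 2.* At stable even states, $0\le g_2\le2$. Increase $C_2$ if necessary. By (3.8), (3.14) and (3.15), Lemma 3.8 applies to $\Theta=\pm g_2+C_2\varepsilon+2\Pi_\pm$. Thus, for even $\sigma$,
$$\pm g_2(\sigma)\ge-C_2\varepsilon(\sigma)-2\Pi_\pm(\sigma).\tag{3.16}$$

*Step 3.* Let $\eta$ be i.i.d. Poisson$(\zeta)$ with $\zeta\in[\frac14,1]$. The Poisson weights satisfy $\pi_{k+1}\le\pi_k$. Let $\eta^{(k)}$ be $\eta$ with its value at $o$ replaced by $k$. For even $k$, write
$$\pi_kg_2(\eta^{(k)})+\pi_{k+1}g_2(\eta^{(k+1)})=(\pi_k-\pi_{k+1})g_2(\eta^{(k)})+\pi_{k+1}\big(g_2(\eta^{(k)})+g_2(\eta^{(k+1)})\big).$$
Apply (3.15) and (3.16), and sum over even $k$. This gives
$$-C_2\,\mathbb E\varepsilon(\eta)\le\mathbb E\big[1-2S_V(o)+2p\bar S_V\big]\le C_2\,\mathbb E\varepsilon(\eta)+2\,\mathbb E\Pi(\eta).$$

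Average over $o\in V$ and use Lemma 3.7. The average of $\mathbb E\bar S_V$ differs from $\rho_V$ only by a boundary term. So, as $V\uparrow\mathbb Z^d$,
$$-Cp^2-o(1)\le1-2(1-p)\rho_V\le Cp^2+2q_V+o(1),\tag{3.17}$$
where $q_V$ is the expected fraction of sites in $V$ that receive no arrival.

*Step 4.* If $\zeta<\zeta_c$, then $\rho_V\to\zeta$ by Lemma 3.6. The left inequality in (3.17) gives
$$\zeta\le\frac{1+Cp^2}{2(1-p)}.$$

If $\zeta>\zeta_c$, then $u\equiv\infty$ almost surely. The probability that $0$ receives no arrival in the stabilization of a box $B$ then tends to zero as $B\uparrow\mathbb Z^d$. By monotonicity in the box, $q_V\to0$. Since $\rho_V\le\zeta$, the right inequality in (3.17) gives
$$\zeta\ge\frac{1-Cp^2}{2(1-p)}.$$

Let $\zeta$ approach $\zeta_c$ from each side; if $\zeta_c=1$, the lower bound is trivial. We conclude that
$$\zeta_c=\frac1{2(1-p)}+O(p^2)=\frac12+\frac1{4d}+O(d^{-2}).\qquad∎$$

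**Remark 3.1.** For $\zeta\in(\zeta_c,1]$, (3.17) also shows that every limit point of $\rho_V$ lies within $Cd^{-2}$ of $\zeta_c$. A supercritical sandpile in a large box therefore drains to the critical density, up to this error. We do not prove exact equality.
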